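# Recurrence and transience of weight-dependent random connection models: the complete classification for d ≥ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide whether the supercritical infinite cluster of the weight-dependent random connection model with polynomial profile is recurrent or transient, for every interpolation kernel and every dimension $d\ge2$. For $d\ge3$ it is always transient, as conjectured by Gracar, Heydenreich, Mönch and Mörters. For $d=2$ we settle the whole phase boundary left open by earlier work. In particular, the planar age-dependent model is recurrent if and only if $\delta>2$ and $\gamma\le1/2$.

## 1. Introduction

### 1.1 The model

Fix $d\ge2$, $\delta>1$, $0\le\gamma<1$ and $0\le\alpha<2-\gamma$. The *interpolation kernel* is
$$g_0(s,t)=(s\wedge t)^\gamma(s\vee t)^\alpha .$$
Let $g\asymp g_0$ be symmetric and measurable. Let $\rho:[0,\infty)\to[0,1]$ be non-increasing with $\rho(r)\asymp1\wedge r^{-\delta}$. The symbols $\lesssim$ and $\asymp$ denote bounds up to positive constants.

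The vertices of $G_\lambda$ form a Poisson process of intensity $\lambda$ on $\mathbb R^d\times(0,1)$. A vertex $\mathbf x=(x,s)$ has position $x$ and mark $s$. Pairs $\mathbf x=(x,s)$, $\mathbf y=(y,t)$ are joined independently with probability
$$\varphi(\mathbf x,\mathbf y)=\rho\big(g(s,t)|x-y|^d\big).$$
The graph is locally finite, since $\iint1/g<\infty$. Let $\lambda_c$ be the critical intensity for the existence of an infinite cluster.

After rescaling space, $\lambda$ is the parameter $\beta$ of Gracar, Heydenreich, Mönch and Mörters [1]. All kernels in their main theorem are included:

- preferential attachment (the age-dependent model): $\alpha=1-\gamma$;
- min and sum (the soft Boolean model): $\alpha=0$;
- product: $\alpha=\gamma$;
- max: $\gamma=0$ and $1<\alpha<2$ in our notation.

### 1.2 Previous results

The main theorem of [1] gives transience for $\delta<2$ and in the robust regimes, where $\lambda_c=0$. It gives recurrence for $d=2$ and $\delta>2$ if $\gamma<1/3$ (preferential attachment) or $\gamma<1/2$ (min, sum, product). It has since been improved three times.

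- Mönch [2] proved transience throughout the *weak decay* regime: $\delta<2$, or $\gamma>1-1/\delta$, or $\alpha+\gamma>1$.
- Bäumler [3] proved planar recurrence for preferential attachment with $\delta>2$, $\gamma<1/2$; for min, sum and product with $\delta=2$, $\gamma<1/2$; and for min and sum with $\delta>2$, $\gamma=1/2$.
- Bäumler, Lüchtrath and Mönch [4] proved planar recurrence throughout the *strong decay* regime: $\delta>2$, $\gamma<1-1/\delta$ and $\alpha+\gamma<1$.

Two problems remained. The first is the boundary between the two regimes in the plane, stated as open in [4]. The age-dependent model lies on this boundary whenever $\delta\ge2$ and $\gamma\le1-1/\delta$, so an open set of its parameters was undecided.

The second is the conjecture in [1] that the cluster is transient for all $\lambda>\lambda_c$ when $d\ge3$. Outside weak decay this is described as open in [2]. For long-range percolation on $\mathbb Z^d$ without vertex marks it was proved by Bäumler [5].

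### 1.3 New results

**Theorem 1.** *Let $\lambda>\lambda_c$.*

*(a) If $d\ge3$, the infinite cluster is almost surely transient.*

*(b) If $d=2$, the infinite cluster is almost surely recurrent when*

- *(R1) $\delta\ge2$, $\gamma<1-1/\delta$ and $\alpha+\gamma<1$, or*
- *(R2) $\delta>2$, $\gamma\le1/2$ and $\alpha+\gamma=1$.*

*In all other cases it is almost surely transient.*

For the kernels of [1], part (b) reads as follows.

| Kernel | Recurrent exactly when | Newly decided cases |
|---|---|---|
| preferential attachment | $\delta>2$, $\gamma\le\frac12$ | transient for $\delta>2$, $\frac12<\gamma\le1-\frac1\delta$ and for $\delta=2$, $\gamma\le\frac12$; recurrent for $\delta>2$, $\gamma=\frac12$ |
| min, sum | $\delta\ge2$, $\gamma<1-\frac1\delta$ | transient for $\delta\ge2$, $\gamma=1-\frac1\delta$ |
| product | $\delta\ge2$, $\gamma\le\frac12$, $(\delta,\gamma)\ne(2,\frac12)$ | $\gamma=\frac12$, $\delta\ge2$ |
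| max | never | none |

Our proof also covers the previously known cases of Theorem 1. We do not treat $d=1$, or transience at $\lambda=\lambda_c$.

Both transience statements rest on the following result.

**Theorem 2.** *Let $d\ge2$, $\lambda>\lambda_c$ and $p<1$. There are constants $\ell,C$ and a coupling of $G_\lambda$ with Bernoulli$(p)$ bond percolation $\omega$ on $\mathbb Z^d$ with the following property. The sites $v$ incident to open edges are assigned distinct vertices $o_v$ of $G_\lambda$. For every open edge $\{v,w\}$, a path of at most $C$ edges inside the ball $B(\ell v,C)$ joins $o_v$ to $o_w$.*

In particular, a supercritical $G_\lambda$ still percolates after all sufficiently long edges are deleted. This truncation property was known under weak decay [2], for long-range percolation [5], and for the Boolean model [6].

Section 2 proves Theorem 2 by the strategy of Grimmett and Marstrand [7]. Sections 3 and 4 prove planar transience by building a flow one scale at a time. Section 5 proves recurrence.

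### 1.4 Standard tools

A *flow* is an antisymmetric function on oriented edges. Its divergence is the net outflow, and its energy $\|\theta\|^2$ is the sum of its squares over the edges. Besides the marking theorem and Mecke formula for Poisson processes, we use these facts.

1. A connected locally finite graph is transient if and only if it carries a finite-energy unit flow from a vertex to infinity. It is recurrent if and only if there are finitely supported $f_k\to1$ pointwise with Dirichlet energies tending to $0$ [8].
2. $G_\lambda$ has at most one infinite cluster [9]. The irreducibility required there holds because $\varphi>0$.
3. Events that are increasing under the addition of vertices and edges are positively correlated (FKG; see [1, §2]).
4. For given $k$ and $p<1$, every $k$-dependent bond percolation on $\mathbb Z^d$ with marginals close enough to $1$ dominates Bernoulli$(p)$ percolation [10].
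5. The supercritical Bernoulli cluster in $\mathbb Z^d$, $d\ge3$, is transient [11].
6. For Bernoulli percolation on $\mathbb Z^2$ with $p$ close to $1$, a square of side $r$ contains fewer than $r^2/4$ sites of the infinite cluster with probability at most $Ce^{-cr}$ [12].

## 2. The supercritical phase

Write $B_r=B(0,r)$, and $G[U]$ for the subgraph induced by the vertices positioned in $U$. Since $g$ is bounded and $\rho>0$,
$$\varphi(\mathbf x,\mathbf y)\ge c(r)>0\quad\text{whenever }|x-y|\le r. \tag{1}$$
For a finite set $A$ of marked points let
$$h_A(\mathbf y)=1-\prod_{\mathbf x\in A}(1-\varphi(\mathbf x,\mathbf y))\asymp1\wedge\sum_{\mathbf x\in A}\varphi(\mathbf x,\mathbf y).$$
This is the probability that $\mathbf y$ has a neighbour in $A$.

### 2.1 Leaving a ball in a prescribed direction

Let $S_n=\{y:n<|y|\le1.05n\}$. The first lemma controls the long edges.

**Lemma 3.** *For all $\kappa,Y>0$ there is $X<\infty$ such that, for all large $n$ and all finite $A\subset B_n\times[\kappa n^{-d},1)$,*
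$$\int_{S_n\times(0,1)}h_A\le Y\quad\Longrightarrow\quad\int_{B_n^c\times(0,1)}h_A\le X.$$

*Proof.* Outside $B_n$, the function $h_A(\cdot,t)$ is non-increasing along rays from the origin. Hence $B_{2n}\setminus B_n$ contributes at most $CY$.

Define the continuous non-increasing function
$$w(t)=n^{-d}\Big(\sum_{(x,s)\in A}g_0(s,t)^{-\delta}\Big)^{1/\delta}.$$
On $S_n$ we have $h_A(y,t)\gtrsim1\wedge w(t)^\delta$, so
$$n^d\int_0^1(1\wedge w^\delta)\,dt\lesssim Y.$$
In particular $\{w>1\}=(0,t_0)$ with $0\le t_0\lesssim Yn^{-d}$, and $t_0<1$ for large $n$.

For $|y|\ge2n$ we have $h_A(y,t)\lesssim1\wedge(w(t)n^d|y|^{-d})^\delta$. As $\delta>1$, this region contributes at most a constant times
$$n^d\int_0^1(w\wedge w^\delta)\,dt\lesssim Y+n^d\int_0^{t_0}w\,dt.$$

If $t_0>0$, then $w(t_0)=1$. The derivative of $\log g_0(s,t)$ with respect to $\log t$ equals $\gamma$ for $t<s$ and $\alpha<2$ for $t>s$. All marks in $A$ are at least $\kappa n^{-d}$, so
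$$w(t)\le(t_0/t)^\gamma\,(1\vee t_0n^d/\kappa)^2\qquad(t<t_0).$$
Since $\gamma<1$, we obtain $n^d\int_0^{t_0}w\lesssim Y(1+Y/\kappa)^2$. ∎

**Lemma 4.** *Let $\lambda_0>\lambda_c$ and $\zeta>0$. There is $m$ such that the following holds for every $M$, all sufficiently large $n$, and every unit vector $u$. With probability at least $1-\zeta$, at least $M$ vertices in $B(nu,n/10)$ are connected in $G_{\lambda_0}[B_{2n}]$ to a vertex in $B_m$.*

*Proof.* Let $E$ be the event that the infinite cluster meets $B_m$. Let $A_n$ be the union of the clusters of $G_{\lambda_0}[B_n]$ that meet $B_m$. Let $X_n$ and $Y_n$ be the integrals of $h_{A_n}$ over $B_n^c\times(0,1)$ and $S_n\times(0,1)$.

Given $G_{\lambda_0}[B_n]$, the number of neighbours of $A_n$ outside $B_n$ is Poisson with mean $\lambda_0X_n$. Thus
$$\mathbb P(E^c\mid G_{\lambda_0}[B_n])\ge e^{-\lambda_0X_n}.$$
By Lévy's zero–one law, $X_n\to\infty$ almost surely on $E$.

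The probability that $B_n$ contains a vertex with mark below $\kappa n^{-d}$ is $O(\kappa)$. So Lemma 3 shows that $Y_n\to\infty$ in probability on $E$. The same then holds for the number of neighbours of $A_n$ in $S_n$.

Let $Z_n(u)$ be the number of vertices counted in the lemma. Cover $S_n$ by $k=k(d)$ balls $B(nu_i,n/10)$, with $u_i$ unit vectors. Rotation invariance and FKG give
$$\limsup_n\mathbb P(Z_n(u)<M)^k\le\limsup_n\mathbb P(Z_n(u_i)<M\text{ for all }i)\le\mathbb P(E^c).$$
Choose $m$ with $\mathbb P(E^c)<\zeta^k$. ∎

### 2.2 Sprinkling

The next lemma is a Poisson form of the sprinkling step in [7].

**Lemma 5.** *Let $A$ be a finite set of marked points, let $T\subset U\subset\mathbb R^d$ be bounded, and let $0<\vartheta\le1$. Add to $A$ a Poisson process of intensity $\lambda_0$ on $U\times(0,1)$ and sample the edges. Let $Z$ count the Poisson points in $T$ connected to $A$. Define $Z'$ in the same way after independently deleting each Poisson point adjacent to $A$ with probability $1-\vartheta$. Then*
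$$\mathbb P(Z'<M)\le3\big(\mathbb P(Z<M^2)+e^{-M}\big)^\vartheta.$$

*Proof.* Colour each Poisson point in $T$ green independently with probability $1-e^{-1/M}$. Condition on the points not adjacent to $A$, with their colours and mutual edges.

Call a Poisson point adjacent to $A$ *useful* if it is green, or is connected to a green point by a path whose other vertices are Poisson points not adjacent to $A$. A green point is connected to $A$ exactly when a useful point exists.

The number of useful points is conditionally Poisson, with some mean $X$. After deletion the mean is $\vartheta X$. By Jensen's inequality,
$$\mathbb Ee^{-Z'/M}=\mathbb Ee^{-\vartheta X}\le(\mathbb Ee^{-X})^\vartheta=(\mathbb Ee^{-Z/M})^\vartheta .$$
Markov's inequality finishes the proof. ∎

### 2.3 Dense local clusters

For a scale $n$ and $\Lambda\subset\mathbb Z^d$, put $\Lambda^+=\bigcup_{z\in\Lambda}B(nz,4n)$. A subgraph *visits* $z$ if it has a vertex in $B(nz,n/4)$.

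**Lemma 6.** *Let $\lambda_1>\lambda_c$ and $\zeta>0$. There is $n$ such that the following holds for all large $L$. Let $\Lambda$ be a lattice cube of side $L$, or the union of two such cubes adjacent along a face. With probability at least $1-\zeta$, some cluster of $G_{\lambda_1}[\Lambda^+]$ visits more than $\frac34|\Lambda|$ sites of $\Lambda$.*

*Proof.* Choose $\lambda_0>\lambda_c$ and $0<\varepsilon\le\lambda_0$ with $\lambda_0+(1+8d\,9^d)\varepsilon\le\lambda_1$. The vertex set then contains the following independent Poisson processes:

- a *starting process* of intensity $\varepsilon$ on $\Lambda^+$;
- a *main process* of intensity $\lambda_0$ on $\Lambda^+$;
- for each oriented edge $(z,z')$ of $\Lambda$, four *reserves* of intensity $\varepsilon$ on $B(nz,4n)$.

We grow a connected vertex set $A$. Call $x\in\mathbb R^d$ a *seed* if $A$ has at least $N$ points in $B(x,1)$. The constants $N$ and $n\ge20$ are chosen below, independently of $L$.

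*The exploration.* With probability tending to $1$ as $L\to\infty$, the starting process contains a clique of $N$ points in some $B(nz_0,1)$ with $z_0\in\Lambda$. Take this clique as the initial $A$.

Put the main process into a *pool*. To *close* $A$, repeatedly move into $A$ all pool points adjacent to $A$, until there are none. Only points entering $A$ are revealed. We close $A$ at the start. To *release* a reserve, add it to the pool and close $A$ again.

Apply the marking theorem at each round of a closing. It shows that after every closing, conditionally on the past, the pool is a Poisson process of intensity $\tilde\lambda(1-h_A)$. Here the function $\tilde\lambda\ge\lambda_0$ is the total intensity put into the pool so far. Edges between pool points have not been examined.

*One move.* Fix $p<1$. Suppose $x$ is a seed, $u$ is a unit vector, and two unused reserves cover $U=B(x,2n)$. Put $T=B(x+nu,n/10)$. We claim that the constants can be chosen so that releasing these reserves produces a seed in $T$ with conditional probability at least $\sqrt p$.

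Take a small $\zeta'>0$ and the corresponding $m$ from Lemma 4. Choose $N$ with
$$\lambda_0|B_m|(1-c(m+1))^N\le\zeta'.$$
Then choose $M$ large. Finally choose $n$ so that Lemma 4 applies with $M^2$ in place of $M$.

In the setting of Lemma 5, all Poisson points in $B(x,m)$ are adjacent to $A$ with probability at least $1-\zeta'$, by (1). Hence $\mathbb P(Z<M^2)\le2\zeta'$.

The neighbours of $A$ in the first reserve have intensity $\varepsilon h_A$ on $U$. They are independent of the pool, whose intensity is at least $\lambda_0(1-h_A)$. By Lemma 5, after the first release $A$ has at least $M$ points in $T$, except with probability at most
$$3(2\zeta'+e^{-M})^{\varepsilon/\lambda_0}.$$

If none of these points is a seed, we can select at least $M/N$ of them at mutual distances greater than $1$. For each selected point, the second reserve supplies $N$ neighbours within distance $1/2$ with probability at least some $c'(N,\varepsilon)>0$. These events are independent. So the second release fails to give a seed in $T$ with probability at most $(1-c')^{M/N}$. Taking $\zeta'$ small and $M$ large proves the claim.

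*Crossing a lattice edge.* Suppose there is a seed $x\in B(nz,n/5)$, and let $z'$ be a neighbour of $z$. As $d\ge2$, some point $w$ is at distance exactly $n$ from both $x$ and $nz'$.

A successful move towards $w$ gives a seed $x'$ with $0.9n\le|x'-nz'|\le1.1n$. A successful move from $x'$ towards $nz'$ then gives a seed in $B(nz',n/5)$. For both moves $U\subset B(nz,4n)$, so the four reserves of $(z,z')$ suffice. The two moves succeed with conditional probability at least $p$.

Start from $z_0$ and repeatedly try an untried edge from a reached site to an unreached one. The set of reached sites stochastically dominates the Bernoulli$(p)$ cluster of $z_0$ in $\Lambda$, and $A$ visits every reached site.

*The Bernoulli cluster is dense.* In a two-dimensional lattice square, a minimal cutset separating two sites is a dual path or circuit. If it has $k$ edges, it lies within distance $Ck$ of one of the two sites. The sites are therefore disconnected with probability at most $\sum_{k\ge1}Ck^23^k(1-p)^k$.

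Any two sites of $\Lambda$ are linked by a chain of boundedly many two-dimensional squares of side $L$ inside $\Lambda$. Their connection probability in $\Lambda$ thus tends to $1$ as $p\to1$, uniformly in the sites and in $L$. Markov's inequality for the number of unreached sites completes the proof. ∎

### 2.4 Proofs of Theorems 2 and 1(a)

Fix $\lambda_1\in(\lambda_c,\lambda)$ and a small $\zeta$, and take $n$ from Lemma 6. Obtain $G_\lambda$ from $G_{\lambda_1}$ by adding an independent Poisson process. Put $\Lambda_v=Lv+\{0,\dots,L-1\}^d$, and $\Lambda_e=\Lambda_v\cup\Lambda_w$ for a lattice edge $e=\{v,w\}$.

When they exist, choose clusters $\Gamma_v$ of $G_{\lambda_1}[\Lambda_v^+]$ and $\Gamma_e$ of $G_{\lambda_1}[\Lambda_e^+]$ as in Lemma 6. Choose $o_v\in\Gamma_v$ in some $B(nz,n/4)$ with $z\in\Lambda_v$. Make each choice using only the subgraph concerned. The $o_v$ are distinct, since these balls are disjoint.

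If $v\in e$, then $\Gamma_e$ visits more than half of $\Lambda_v$. So $\Gamma_v$ and $\Gamma_e$ visit at least $L^d/4$ common sites. At each common site $z$, the added process supplies a vertex in $B(nz,n/4)$ adjacent to both clusters with probability at least some $c>0$, by (1). These trials are independent, and $c$ does not depend on $L$.

Call $e=\{v,w\}$ *good* if $o_v$ and $o_w$ exist, are connected in $G_\lambda[\Lambda_e^+]$, and this graph has at most $C_0$ vertices. Taking $L$ and then $C_0$ large gives $\mathbb P(e\text{ good})\ge1-4\zeta$. The good edges form a $k$-dependent process, with $k$ depending only on $d$. Tool 4 now proves Theorem 2, with $\ell=nL$. ∎

Each edge of $G_\lambda$ lies on boundedly many of the paths in Theorem 2. Sending currents along these paths therefore gives:

**(F)** Every flow on $\omega$ induces a flow on $G_\lambda$, with the divergence at $v$ moved to $o_v$ and the energy multiplied by at most a constant.

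Theorem 1(a) follows from (F) and tools 1, 2 and 5. ∎

## 3. A transient planar network

We first work with a simpler network built on the full lattice $\mathbb Z^2$. Section 4 transfers the result to $G_\lambda$.

For $j\ge j_0$, take $a_j,b_j\in(0,1]$ and a radial function $q_j:\mathbb Z^2\to[0,1]$. The *layered network* $H$ is the nearest-neighbour lattice together with independent layers. Layer $j$ is built as follows.

- Each site independently carries a *centre* with probability $a_j$ and, independently, a *leaf* with probability $b_j$. Each of these is a new vertex, joined to its site by an edge called its *stem*.
- A centre at $x$ and a leaf at $y$ are joined by a *long edge* with probability $q_j(y-x)$, independently.

We also allow a *bare* variant, in which $b_j=1$ for all $j$ and the leaf at $y$ is the site $y$ itself. We only consider parameters for which $H$ is almost surely locally finite. Put
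$$K_j=b_j\sum_yq_j(y),\qquad K_j'=a_j\sum_yq_j(y),\qquad D_j=a_jb_j\sum_yq_j(y)|y|^2.$$

**Proposition 7.** *Suppose that for some $\Theta\ge1$ and $\eta>0$, uniformly in $j$:*

- *(L1) $q_j(y)=0$ unless $2^{j/2}\le|y|\le2^{\Theta j}$;*
- *(L2) $D_j\gtrsim j^{2\eta}$ and $K_j'\lesssim1$;*
- *(L3) either $K_j\lesssim1$, or $K_j\lesssim j$ and $q_j$ is a multiple of the indicator of an annulus $\{L_j/2\le|y|\le L_j\}$.*

*Then $H$ is almost surely transient.*

The proof starts from a fictitious homogeneous medium whose conductivity at the $j$-th scale is of order $j^{1+\eta}$. We replace its increments by the random layers, from large scales to small, in the spirit of differential effective-medium approximations.

### 3.1 The fictitious media

Write $\hat\mu(\xi)=\sum_x\mu(x)e^{-i\xi\cdot x}$. Integrals in $\xi$ are over $[-\pi,\pi]^2$ with normalised Lebesgue measure. Set
$$r_j=4^{-\Theta j},\qquad\sigma_j(\xi)=1+\sum_{k=1}^jk^\eta\,\mathbf 1\{|\xi|\le r_k\},\qquad W_j(\mu)=\int\frac{|\hat\mu|^2}{|\xi|^2\sigma_j}.$$
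Since $\sigma_\infty(\xi)\asymp(\log(1/|\xi|))^{1+\eta}$ near $0$,
$$I:=\int\frac1{|\xi|^2\sigma_\infty}<\infty. \tag{2}$$

Let $\mathcal H$ be the Hilbert space of real $\mu\in\ell^2(\mathbb Z^2)$ with $W_0(\mu)<\infty$. Each $W_j$ with $j<\infty$ is an equivalent squared norm on $\mathcal H$.

Every $\mu\in\mathcal H$ is the divergence of a lattice flow of energy $\lesssim W_0(\mu)$. Indeed, let the current in coordinate direction $k$ have Fourier transform $(1-e^{i\xi_k})\hat\mu/\sum_l|1-e^{i\xi_l}|^2$.

We need two bounds for functions $\mu$ with sum zero:
$$W_{j-1}(\mu)\lesssim\|\mu\|_1^2\quad\text{if $\mu$ is supported in a ball of radius }2^{\Theta j}, \tag{3}$$
$$W_{j-1}(\mu)\lesssim\frac{L^2}{j}\|\mu\|_2^2\quad\text{if $\mu$ is supported in a ball of radius }L\ge2^{j/2}. \tag{4}$$

For (3), note that $\sigma_{j-1}=\sigma_\infty$ on $\{|\xi|>r_j\}$, so this region contributes at most $I\|\mu\|_1^2$. On $\{|\xi|\le r_j\}$ use $|\hat\mu|\le2^{\Theta j}|\xi|\|\mu\|_1$.

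For (4), first note that $W_0(\mu)\lesssim L^2\|\mu\|_2^2$. This follows from Plancherel's identity on $\{|\xi|\ge1/L\}$ and from $|\hat\mu|\lesssim L^2|\xi|\|\mu\|_2$ elsewhere. On $\{|\xi|<L^{-1/2}\}$ we have $\sigma_{j-1}\gtrsim j$, which gives the required bound there. The remaining region contributes at most $L\|\mu\|_2^2$, and $L\lesssim L^2/j$.

### 3.2 Replacing one layer

**Lemma 8.** *There is $j_1\ge j_0$ such that the following holds for all $j\ge j_1$ and $\mu\in\mathcal H$. There is a flow $\theta$ on the stems and long edges of layer $j$, a measurable function of $\mu$ and that layer, whose divergence $\nu$ is supported on $\mathbb Z^2$, lies in $\mathcal H$ almost surely, and satisfies*
$$\mathbb E\big[W_{j-1}(\mu-\nu)+\|\theta\|^2\big]\le W_j(\mu).$$

*Proof.* Drop the index $j$ from $a,b,q,K,K',D,L$. Implicit constants do not depend on $j$ or $\mu$.

*Step 1: the part of $\mu$ assigned to the layer.* Put $\psi=|\xi|^2\sigma_{j-1}$ and $\psi'=j^\eta|\xi|^2\mathbf 1\{|\xi|\le r_j\}$. Define $\mu'$ by $\hat\mu'=\hat\mu\,\psi'/(\psi+\psi')$. Then
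$$W_j(\mu)=W_{j-1}(\mu-\mu')+\Delta,\qquad\Delta:=\int_{|\xi|\le r_j}\frac{|\hat\mu'|^2}{\psi'}. \tag{5}$$

Let $J(\xi)=2ab\sum_yq(y)(1-\cos\xi\cdot y)$. If $|\xi|\le r_j$ and $q(y)>0$, then $|\xi\cdot y|\le2^{-\Theta j}$. By the symmetry of $q$, it follows that $J(\xi)\asymp D|\xi|^2$ for $|\xi|\le r_j$. So we can define
$$v(x)=\int_{|\xi|\le r_j}(e^{i\xi\cdot x}-1)\frac{\hat\mu'}J,\qquad v_{xy}=v(x)-v(y),\qquad q_{xy}=q(y-x).$$
Fourier inversion, Plancherel's identity and (L2) give
$$2ab\sum_yq_{xy}v_{xy}=\mu'(x), \tag{6}$$
$$\mathcal E:=ab\sum_{x,y}q_{xy}v_{xy}^2=\int_{|\xi|\le r_j}\frac{|\hat\mu'|^2}J\lesssim j^{-\eta}\Delta. \tag{7}$$
On $\{|\xi|\le r_j\}$ we also have $J/a\le K4^{-\Theta j}\lesssim1$ and $J/b\le K'4^{-\Theta j}\lesssim1$. Therefore
$$(a^{-1}+b^{-1})\|\mu'\|_2^2\lesssim\mathcal E. \tag{8}$$

*Step 2: the flow.* Represent the layer by independent Bernoulli variables $X_x,Y_y,Z_{xy}$ with means $a,b,q_{xy}$. The long edge from the centre at $x$ to the leaf at $y$ is present when $X_xY_yZ_{xy}=1$. In that case send current $v_{xy}$ from site $x$ to site $y$ along this edge and its stems.

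Writing $\mathbf 1_x$ for the unit mass at $x$, the divergence is
$$\nu=\sum_{x,y}X_xY_yZ_{xy}\,v_{xy}(\mathbf 1_x-\mathbf 1_y).$$
The sum is finite at each site, and $\mathbb E\nu=\mu'$ by (6).

The expected energy on long edges is $\mathcal E$. By (6), the expected squared current in the stem of the centre at $x$ is at most
$$ab\sum_yq_{xy}v_{xy}^2+a\Big(\frac{\mu'(x)}{2a}\Big)^2.$$
The same bound holds for leaves with $a$ and $b$ exchanged. So (8) gives
$$\mathbb E\|\theta\|^2\lesssim\mathcal E. \tag{9}$$

*Step 3: fluctuations of the divergence.* Decompose
$$X_xY_yZ_{xy}-abq_{xy}=X_xY_y(Z_{xy}-q_{xy})+q_{xy}(X_x-a)(Y_y-b)+bq_{xy}(X_x-a)+aq_{xy}(Y_y-b).$$
The variables $X_xY_y(Z_{xy}-q_{xy})$, $(X_x-a)(Y_y-b)$, $X_x-a$ and $Y_y-b$, over all their indices, form an orthogonal family. Hence
$$\mathbb EW_{j-1}(\nu-\mu')\le2ab\sum_{x,y}q_{xy}v_{xy}^2W_{j-1}(\mathbf 1_x-\mathbf 1_y)+a\sum_xW_{j-1}(\kappa_x)+b\sum_yW_{j-1}(\kappa_y'), \tag{10}$$
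where
$$\kappa_x=b\sum_yq_{xy}v_{xy}(\mathbf 1_x-\mathbf 1_y),\qquad\kappa'_y=a\sum_xq_{xy}v_{xy}(\mathbf 1_x-\mathbf 1_y).$$
We show that the right side of (10) is $\lesssim\mathcal E$. This also proves that the orthogonal series converges in $L^2(\mathbb P;\mathcal H)$, necessarily to its pointwise sum $\nu-\mu'$.

The first term is $\lesssim\mathcal E$ by (3). By (3) and Cauchy–Schwarz,
$$W_{j-1}(\kappa'_y)\lesssim K'a\sum_xq_{xy}v_{xy}^2,$$
so the third term is $\lesssim\mathcal E$. The same argument handles the second term if $K\lesssim1$.

In the other case of (L3), let $U_x$ be the uniform probability distribution on $x+\operatorname{supp}q$. Put $k_x(y)=bq_{xy}v_{xy}$ and $m_x=\sum_yk_x(y)=\mu'(x)/(2a)$. Then
$$\kappa_x=m_x(\mathbf 1_x-U_x)-(k_x-m_xU_x).$$
Both parts have sum zero. Subtracting the mean does not increase the $\ell^2$ norm, and $bq_{xy}\lesssim K/L^2$. Thus
$$\|k_x-m_xU_x\|_2^2\le\|k_x\|_2^2\lesssim\frac K{L^2}\,b\sum_yq_{xy}v_{xy}^2.$$
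Applying (3) to the first part and (4) to the second gives
$$W_{j-1}(\kappa_x)\lesssim m_x^2+\frac Kj\,b\sum_yq_{xy}v_{xy}^2.$$
By (8) and $K\lesssim j$, the second term of (10) is again $\lesssim\mathcal E$.

*Step 4: conclusion.* Since $\nu-\mu'$ is centred, (7), (9) and Step 3 give
$$\mathbb E\big[W_{j-1}(\mu-\nu)+\|\theta\|^2\big]\le W_{j-1}(\mu-\mu')+Cj^{-\eta}\Delta.$$
Choose $j_1$ with $Cj_1^{-\eta}\le1$ and use (5). ∎

### 3.3 Proof of Proposition 7

For $N\ge j_1$, define $\mu_N$ by $\hat\mu_N=\mathbf 1\{|\xi|>r_N\}$. Then $W_N(\mu_N)\le I$, and $\mu_N\to\mathbf 1_0$ pointwise.

Starting from $\mu_N$, apply Lemma 8 for $j=N,N-1,\dots,j_1$, each time replacing $\mu$ by $\mu-\nu$. The input at step $j$ depends only on higher layers, so it is independent of layer $j$.

Realise the final remainder by a lattice flow. This costs at most a constant times its $W_{j_1-1}$ value. Different layers use disjoint edges, so the energies add. We obtain a flow $\theta_N$ on $H$ with divergence $\mu_N$ and $\mathbb E\|\theta_N\|^2\lesssim I$, uniformly in $N$.

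By Fatou's lemma, almost surely some subsequence has bounded energy. Since $H$ is locally finite, a weak limit point has divergence $\mathbf 1_0$. It is a unit flow of finite energy. ∎

## 4. Transience in the plane

Let $d=2$ and $\lambda>\lambda_c$. Put $s_j=4^{-j}$. Let $t_j\in(0,1)$ satisfy $t_{j+1}\le t_j/2$; in the bare variant put $t_j=1$ instead.

**Proposition 9.** *There is $c_0>0$ with the following property. Let $H$ be a layered network satisfying (L1), with $a_j=c_0s_j$, with $b_j=c_0t_j$ (or $b_j=1$ if bare), and with*
$$q_j(y)\le c_0\big(1\wedge(g_0(s_j,t_j)|y|^2)^{-\delta}\big). \tag{11}$$
*If $H$ is almost surely transient, so is the infinite cluster of $G_\lambda$.*

*Proof.* Apply Theorem 2 at some $\lambda'\in(\lambda_c,\lambda)$, with $p$ close to $1$. Let $\mathcal B=\sigma(G_{\lambda'},\omega,(o_v))$, and let $\mathcal C$ be the infinite cluster of $\omega$. Obtain $G_\lambda$ by adding two independent Poisson processes $\Pi,\Pi'$, each of intensity $(\lambda-\lambda')/2$.

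*Step 1: mapping the lattice into $\mathcal C$.* We use the standard hierarchical matching. Go through the dyadic squares in order of increasing size. In each square, match as many unmatched points of $2\mathbb Z^2$ as possible to unmatched sites of $\mathcal C$.

If at least a quarter of a square belongs to $\mathcal C$, all its points of $2\mathbb Z^2$ get matched inside it. Let $\chi(z)$ be the partner of $2z$. By tool 6, $\chi:\mathbb Z^2\to\mathcal C$ is a well-defined injection, and $|\chi(z)-2z|$ has exponential tails, uniformly in $z$.

Let $R_z$ be the least integer $r\ge1$ such that open paths in $B(2z,r)$ join $\chi(z)$ to $\chi(z')$ for all four neighbours $z'$ of $z$. By the Peierls bound, an open circuit in $B(2z,r)$ surrounds $B(2z,r/2)$ except with exponentially small probability. Such a circuit connects, within $B(2z,r)$, all sites of $\mathcal C\cap B(2z,r/2)$. Hence
$$\mathbb P(R_z>r)\le Ce^{-cr}. \tag{12}$$

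*Step 2: constructing $H$ independently of $\mathcal B$.* Condition on $\mathcal B$. The cells $Q_x=\ell\chi(x)+[0,\ell)^2$ are disjoint, and $Q_x$ is within bounded distance of $o_{\chi(x)}$.

By (1), with probability $\gtrsim s_j$ some point of $\Pi$ in $Q_x\times(s_j/2,s_j]$ is adjacent to $o_{\chi(x)}$. These events are independent over $(x,j)$. Thin them to have probability exactly $a_j$. On success, select one such point as the centre of layer $j$ at $x$. Its edge to $o_{\chi(x)}$ represents its stem.

Construct the leaves in the same way from $\Pi'$ and the mark intervals $(t_j/2,t_j]$. In the bare variant, the leaf at $y$ is represented by $o_{\chi(y)}$.

Call a pair $(x,y)$ *regular* if $R_x+R_y\le|x-y|$. For a regular pair, the vertices representing a centre at $x$ and a leaf at $y$ are at distance $\lesssim|x-y|$. The edge between them has not been examined. By (11), it is present with probability at least $q_j(y-x)$ if $c_0$ is small. Thin it to probability exactly $q_j(y-x)$ to define the long edge of $H$. For irregular pairs, sample the long edges of $H$ using auxiliary randomness.

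The conditional law of $H$ is the prescribed one, so $H$ is independent of $\mathcal B$. Its stems and regular long edges are represented by distinct edges of $G_\lambda$.

Let $\theta$ be the minimal-energy unit flow from $0$ to infinity in $H$. Below, $\|\cdot\|_{L^p}$ is taken conditionally on $H$. By independence, (12) still holds under this conditioning.

*Step 3: removing irregular edges.* For a long edge $e$ over sites $x,y$, put $|e|=|x-y|$. Let $P_e$ consist of its stems and a fixed shortest lattice path from $x$ to $y$. Reroute the current of every irregular $e$ along $P_e$, and call the result $\theta'$.

By (12) and Minkowski's inequality, every stem or lattice edge $f$ satisfies
$$\|\theta'(f)\|_{L^4}\le\bar\theta(f):=|\theta(f)|+C\sum_{e:f\in P_e}\exp(-c|e|)\,|\theta(e)|.$$
By (L1), a pair $x,y$ carries at most $O(\log|x-y|)$ long edges. So the matrix $\exp(-c|e|)\mathbf 1\{f\in P_e\}$ has bounded row and column sums. Schur's test gives $\sum_f\bar\theta(f)^2\lesssim\|\theta\|^2$.

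*Step 4: replacing lattice edges.* For each lattice edge $f=\{z_f,z_f'\}$, send $\theta'(f)$ along a self-avoiding open path from $\chi(z_f)$ to $\chi(z_f')$ inside $B(2z_f,R_{z_f})$. By (12) and Hölder's inequality, the resulting current on an edge $k$ of $\mathbb Z^2$ satisfies
$$\|\theta''(k)\|_{L^2}\le C\sum_f\exp(-c\operatorname{dist}(k,2z_f))\,\bar\theta(f).$$
Schur's test now gives $\mathbb E[\|\theta''\|^2\mid H]\lesssim\|\theta\|^2<\infty$.

The bounds in Steps 3 and 4 also apply to the sums of absolute values. So the rerouting sums converge absolutely and preserve divergences.

Apply (F) to $\theta''$, and add the currents of $\theta'$ on stems and regular long edges. The result is a finite-energy unit flow from $o_{\chi(0)}$ in $G_\lambda$. Uniqueness of the infinite cluster completes the proof. ∎

### Proof of transience in Theorem 1(b)

Suppose neither (R1) nor (R2) holds. Then one of the six rows below applies:

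- If $\alpha+\gamma>1$ or $\delta<2$, use row 5 or 6.
- If $\delta\ge2$ and $\alpha+\gamma=1$, then $\gamma>1/2$ or $\delta=2$. Use row 1 or 3.
- If $\delta\ge2$ and $\alpha+\gamma<1$, then $\gamma\ge1-1/\delta$. Either $\gamma>1/2$ or $(\delta,\gamma)=(2,1/2)$. Use row 2 or 4.

Take $j_0$ large. Let $q_j$ be a small constant times the listed shape on the listed support, and zero elsewhere. An entry for $L_j$ means the support $\{L_j/2\le|y|\le L_j\}$. The last three columns give orders of magnitude.

| | Parameters | $t_j$ | Support | Shape | $K_j$ | $K_j'$ | $D_j$ |
|---|---|---|---|---|---|---|---|
| 1 | $\gamma>\frac12$, $\alpha+\gamma=1$ | $j4^{-j}$ | $L_j^2=4^jj^{\gamma-1}$ | $1$ | $j^\gamma$ | $j^{\gamma-1}$ | $j^{2\gamma-1}$ |
| 2 | $\gamma>\frac12$, $\gamma\ge1-\frac1\delta$ | bare | $L_j^2=4^jj^{\gamma-1}$ | $j4^{-j}$ | $j^\gamma$ | $4^{-j}j^\gamma$ | $j^{2\gamma-1}$ |
| 3 | $\delta=2$, $\alpha+\gamma=1$ | $4^{-j}$ | $2^j\le\lvert y\rvert\le4^j$ | $16^j\lvert y\rvert^{-4}$ | $1$ | $1$ | $j$ |
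| 4 | $\delta=2$, $\gamma=\frac12$ | bare | $2^j\le\lvert y\rvert\le4^j$ | $4^j\lvert y\rvert^{-4}$ | $1$ | $4^{-j}$ | $j$ |
| 5 | $\alpha+\gamma>1$ | $4^{-j}$ | $L_j^2=j4^j$ | $1/j$ | $1$ | $1$ | $j$ |
| 6 | $\delta<2$ | bare | $L_j=4^{j/(2-\delta)}$ | $L_j^{-2\delta}$ | $L_j^{2-2\delta}$ | $4^{-j}L_j^{2-2\delta}$ | $4^j$ |

We check (11), writing $g_0=g_0(s_j,t_j)$.

- In row 1, $g_0L_j^2=1$.
- In row 2, $(g_0L_j^2)^{-\delta}=(j4^{-j})^{\delta(1-\gamma)}\ge j4^{-j}$.
- In rows 3 and 4, the shape equals $(g_0|y|^2)^{-2}$ and is at most $1$.
- In row 5, $g_0L_j^2=j4^{j(1-\alpha-\gamma)}\lesssim1$.
- In row 6, it suffices that $g_0\le1$.

In every row $\sum a_j<\infty$. Also $\sum K_j'<\infty$ in the bare rows, and $\sum b_j<\infty$ in the others. So $H$ is locally finite. Conditions (L1)–(L3) can be read from the table. Propositions 7 and 9 give transience. ∎

## 5. Recurrence in the plane

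Assume $d=2$ and (R1) or (R2). The intensity $\lambda>0$ is arbitrary. As in [3], we bound an expected Dirichlet energy. The additional step is to make the test function constant near vertices of very small mark.

### 5.1 Edges whose marks are not too small

For large $r$ put $s_*(r)=r^{-2}(\log r)^{-7}$. We claim that
$$P(r):=\iint_{[s_*(r),1)^2}\rho(g(s,t)r^2)\,ds\,dt\lesssim r^{-4}\log\log r. \tag{13}$$

Under (R2), $g_0(s,t)\ge\sqrt{st}$. Put $\epsilon=(\log r)^{-7}$ and substitute $u=sr^2$, $v=tr^2$, $w=uv$. Since $\delta>2$,
$$r^4P(r)\lesssim\iint_{u,v\ge\epsilon}\big(1\wedge(uv)^{-\delta/2}\big)\,du\,dv=\int_{\epsilon^2}^\infty(1\wedge w^{-\delta/2})\log\frac w{\epsilon^2}\,dw\lesssim\log\frac1\epsilon.$$

Under (R1), use
$$P(r)\lesssim r^{-2\delta}\iint_{s_*\le s\le t\le1}s^{-\gamma\delta}t^{-\alpha\delta}\,ds\,dt.$$
If $\delta=2$, the integral is bounded, because $\gamma<1/2$ and $\alpha+\gamma<1$. If $\delta>2$, a dyadic decomposition bounds it by $Cs_*^{-k}\log^2r$, where
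$$k=\max\{0,\ \gamma\delta-1,\ (\alpha+\gamma)\delta-2\}<\delta-2.$$
Then $P(r)=o(r^{-4})$. This proves (13).

### 5.2 Collapsing discs around the other vertices

Say that a vertex has *class $j$* if its mark lies in $(4^{-j-1},4^{-j}]$. For $j\ge1$, attach to such a vertex the closed disc of radius $2^jj^{-3}$ around its position. We show that collapsing the large discs shrinks distances from the origin by at most a factor of two. The counting is that used for continuous greedy paths [13].

Let $F_j$ be the event that, for some $k\ge1$, there are distinct class-$j$ vertices at positions $x_1,\dots,x_k$ with
$$|x_1|+|x_2-x_1|+\dots+|x_k-x_{k-1}|\le k2^j/j.$$
The set of $k$-tuples of planar vectors with total length at most $T$ has volume $(2\pi)^kT^{2k}/(2k)!$. The Mecke formula therefore gives
$$\mathbb P(F_j)\le\sum_{k\ge1}\frac{(2\pi\lambda4^{-j})^k(k2^j/j)^{2k}}{(2k)!}\le\sum_{k\ge1}(C\lambda j^{-2})^k.$$
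By Borel–Cantelli, almost surely $E_J=\bigcap_{j\ge J}F_j^c$ holds for all large $J$. It suffices to prove recurrence on $E_J$, for each fixed $J$ with $\sum_{j\ge J}j^{-2}\le1/4$.

Define
$$\tau(x)=\inf\big\{\operatorname{dist}(0,O_1)+\operatorname{dist}(O_1,O_2)+\dots+\operatorname{dist}(O_k,x)\big\}.$$
The infimum is over finite sequences of discs of classes at least $J$, and the empty sequence contributes $|x|$. The function $\tau$ is $1$-Lipschitz and constant on each of these discs. Erasing loops shows that sequences of distinct discs suffice.

For such a sequence, let $T\ge|x|$ be the length of the polygon from $0$ through the disc centres to $x$. Suppose $k_j$ of the discs have class $j$. On $E_J$, the triangle inequality gives $k_j2^j/j\le T$. So the radii sum to at most $T\sum_{j\ge J}j^{-2}\le T/4$. The sum defining $\tau$ is at least $T$ minus twice the sum of the radii. Hence
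$$\tau(x)\ge|x|/2\quad\text{on }E_J. \tag{14}$$

Now consider an edge of length $r$ with an endpoint of mark below $s_*(r)$. The class $j$ of that endpoint satisfies $2^{j+1}>r(\log r)^{7/2}$. For $r\ge r_0(J)$ this implies $j\ge J$ and $2^jj^{-3}\ge r$. Both endpoints then lie in one disc, so $\tau$ takes the same value at both.

### 5.3 The test function

Fix a large constant $u_0$, and let $l_i(u)$ be the $i$-fold iterated logarithm of $u+u_0$. Set $f(x)=l_4(\tau(x))$. On $E_J$, (14) shows that $f(x)\to\infty$ as $|x|\to\infty$.

Let $m=|x|\le|y|$ and $r=|x-y|$. Concavity of $l_4$, the Lipschitz property and (14) give
$$|f(x)-f(y)|\le l_4(m/2+r)-l_4(m/2)\lesssim\frac{\log(1+r/(m+u_0))}{l_1(m)l_2(m)l_3(m)}.$$
This bound is deterministic. An edge of length $r\ge r_0(J)$ contributes to the energy only if both its marks are at least $s_*(r)$. By the Mecke formula and (13),
$$\begin{aligned}
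\mathbb E\Big[\mathbf 1_{E_J}\sum_{\mathbf x\sim\mathbf y}(f(x)-f(y))^2\Big]
&\lesssim\int_0^\infty\frac{m}{(l_1l_2l_3)(m)^2}\int_0^\infty\log^2\Big(1+\frac r{m+u_0}\Big)\frac{l_2(r)\,r}{(1+r)^4}\,dr\,dm\\
&\lesssim\int_0^\infty\frac{dm}{(m+u_0)\,l_1(m)\,l_2(m)\,l_3(m)^2}<\infty.
\end{aligned}$$
Here the inner integral is $\lesssim(m+u_0)^{-2}l_1(m)l_2(m)$, as one sees by splitting it at $r=m+u_0$.

So on $E_J$ the function $f$ almost surely has finite energy. The functions $(1-f/k)_+$ are finitely supported on the vertex set, tend to $1$ pointwise, and have energies tending to $0$. Every cluster is therefore recurrent. This completes the proof of Theorem 1. ∎
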